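\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{A Minimal Type II Seesaw Model of Thermal Leptogenesis without Right-Handed Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal type II seesaw model of Gu, Zhang and Zhou accounts for neutrino masses and the baryon asymmetry with one triplet Higgs and one right-handed neutrino. We show that the right-handed neutrino can be removed, even in a standard thermal history. Triplet decays create a CP-even flavor excess of leptons, the tau thermal mass rotates it into a CP-odd one, and the washout processes convert the latter into $B-L$. For a massless lightest neutrino we solve the flavor structure of the kinetic equations exactly and their time dependence at leading adiabatic order. The only CP phase in the result belongs to the lepton mixing matrix. With a triplet mass of $3.6\times10^{10}$ GeV, the observed asymmetry is reached for both neutrino mass orderings.
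\end{abstract}

\maketitle

The two neutrino mass splittings and the three lepton mixing angles are now well measured. For the normal (inverted) ordering, NO (IO), a global fit gives $\Delta m^2_{21}=7.49\times10^{-5}~{\rm eV}^2$, $|\Delta m^2_{3\ell}|=2.513\,(2.484)\times10^{-3}~{\rm eV}^2$, $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{23}=0.47\,(0.55)$, $\sin^2\theta_{13}=0.022$ and a Dirac phase of $212^\circ\,(274^\circ)$ \cite{nufit}. The lightest mass and the Majorana phases are unknown.

Cosmology supplies a second number that the standard model cannot explain, the ratio of the baryon density to the entropy density \cite{planck},
\begin{equation}
Y_{\rm B}\simeq 8.7\times10^{-11}\,.
\label{obs}
\end{equation}

Leptogenesis \cite{FY} connects the two. In the type II seesaw mechanism \cite{typeII} a single $SU(2)_L$ triplet generates all neutrino masses, but its decays have no one-loop CP asymmetry. Thermal leptogenesis has therefore been built with a second triplet \cite{MS} or with right-handed neutrinos \cite{HS}. Gu, Zhang and Zhou reduced the latter option to one right-handed neutrino and gave a successful example at $4\times10^{11}$ GeV \cite{GZZ}; flavor effects in their model were studied in Ref.~\cite{CM}. The need for a second heavy state is asserted in the detailed treatments of triplet leptogenesis \cite{HRS,LS} and in current work \cite{recent}. In particular, Ref.~\cite{LS} found a single-triplet decay asymmetry only at three loops. The known ways to manage with one triplet use an Affleck--Dine condensate \cite{BHM} or a rolling Majoron \cite{majoron}.

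Here we show that the standard model plus one triplet, starting from thermal equilibrium, can produce Eq.~(\ref{obs}). The CP-violating source is a plasma effect of order $y_\tau^2/g_2^4$, which a calculation of vacuum decay asymmetries does not contain. Its ingredients are known. The overdamped flavor oscillations of lepton doublets were derived in Ref.~\cite{Beneke}. Garbrecht used them as a source in the type I seesaw model, where at least two right-handed neutrinos are required \cite{Garbrecht}, and related mechanisms appear in Ref.~\cite{Li}. Hamada, Kitano and Yin combined them with the Weinberg operator and inflaton decays, and recognized the role of the Majorana phase \cite{HKY}. What is new here is that one thermal triplet supplies the departure from equilibrium, the phase and the lepton number violation by itself, with a yield that can be computed analytically and is large enough. We work with momentum-averaged kinetic equations. One gauge rate enters as an estimate, and we keep the dependence on it explicit.

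The relevant terms of the Lagrangian are
\begin{eqnarray}
-{\cal L}&=&M_\Delta^2\Tr\Delta^\dagger\Delta+\Big[\tfrac12 f_{\alpha\beta}\,\ell_\alpha^TCi\tau_2\Delta\ell_\beta\nonumber\\
&&+\tfrac12\mu\,\phi^Ti\tau_2\Delta^\dagger\phi+y_\tau\bar\ell_\tau\phi\,\tau_R+{\rm h.c.}\Big]\,,
\end{eqnarray}
where $\ell$ and $\phi$ are the lepton and Higgs doublets. With $v=174$ GeV and $\lambda^2=\Tr f^\dagger f$, the neutrino mass matrix and the two partial widths of the triplet are
\begin{equation}
M_\nu=\frac{\mu v^2f}{2M_\Delta^2}\,,\quad
\Gamma_\ell=\frac{\lambda^2M_\Delta}{32\pi}\,,\quad
\Gamma_\phi=\frac{|\mu|^2}{32\pi M_\Delta}\,.
\end{equation}
Let $K_{\ell,\phi}=\Gamma_{\ell,\phi}/H(M_\Delta)$ and $K=K_\ell+K_\phi$, where $H(T)=1.405\times10^{-18}\,T^2/{\rm GeV}$ is the Hubble rate. Then
\begin{equation}
K_\ell K_\phi=\left(\frac{\bar m}{2m_*}\right)^2,\quad m_*=1.07\times10^{-3}~{\rm eV}\,,
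\label{KK}
\end{equation}
where $\bar m^2=\sum_im_i^2$ is evaluated at the scale $M_\Delta$. We also define $\hat f=f/\lambda$, the matrix $P=\hat f^\dagger\hat f$ with eigenvalues $p_i=m_i^2/\bar m^2$, and the projector $\Pi$ onto the tau flavor.

To derive the CP-violating source, describe leptons and antileptons by the flavor matrices $\varrho_{\alpha\beta}=\langle a^\dagger_\beta a_\alpha\rangle$ and $\bar\varrho_{\alpha\beta}=\langle b^\dagger_\alpha b_\beta\rangle$. The tau Yukawa coupling shifts the energy at momentum $k$ by $\Omega=y_\tau^2T^2\Pi/(16k)$. It contributes $-i[\Omega,\varrho]$ to $\dot\varrho$ and $+i[\Omega,\bar\varrho]$ to $\dot{\bar\varrho}$ \cite{Beneke,Garbrecht}. Let $n^\pm$ be the sum and the difference of the lepton and antilepton density matrices, measured from equilibrium. The opposite signs couple $n^+$ to $n^-$. Gauge interactions conserve $n^-$, while pair annihilation damps $n^+$ at a rate $\Gamma_g$ \cite{Beneke}.

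An antitriplet decays into a lepton pair with flavor wave function $\hat f^*_{\alpha\beta}$. Tracing over one lepton leaves the other in the state $P$, and triplet decays give antileptons in the same state. Let $\gamma_\ell$ be the equilibrium density of leptonic decays of triplets and antitriplets together, and let $\delta$ be their fractional excess over equilibrium. Omitting the dilution terms, the traceless parts of $n^\pm$ obey
\begin{eqnarray}
\dot n^+&=&-i\omega[\Pi,n^-]-\Gamma_gn^++2\gamma_\ell\,\delta\,P\,,\nonumber\\
\dot n^-&=&-i\omega[\Pi,n^+]+{\rm washout}\,.
\end{eqnarray}
Here $\omega=3\ln2\;y_\tau^2T/(8\pi^2)$ is the energy shift averaged with the Fermi weight $n_F(1-n_F)$. Since $\Gamma_g$ is much larger than all other rates in these equations, $n^+=2\gamma_\ell\delta P/\Gamma_g$ up to a multiple of the identity. The source of $n^-$ is thus
\begin{equation}
S=-2i\varepsilon\,\gamma_\ell\,\delta\,[\Pi,P]\,,\qquad\varepsilon=\omega/\Gamma_g\,.
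\label{source}
\end{equation}
It is traceless and vanishes in equilibrium. For hard leptons both the energy shift and the annihilation rate scale as $1/k$, up to a logarithm, so $\varepsilon$ depends only weakly on the momentum averaging.

If $\gamma_{\rm ann}$ is the annihilation density of one doublet flavor, then $\dot n^+=-2\gamma_{\rm ann}(6n^+/T^3)$, so $\Gamma_g=12\gamma_{\rm ann}/T^3$. With Boltzmann statistics $\gamma_{\rm ann}=\hat\sigma T^4/(16\pi^4)$. The Born reduced cross section, without exchange interference terms, is
\begin{equation}
8\pi\hat\sigma=\tfrac{25}{2}g_2^4+\tfrac{41}{6}g_Y^4+8G^2\Big(\ln\frac{4\hat s}{GT^2}-1\Big)-4g_2^4\,,
\end{equation}
where $G=(3g_2^2+g_Y^2)/4$. The first two terms come from fermion and Higgs pairs, and the rest from gauge boson pairs. For $g_2^2=0.32$, $g_Y^2=0.16$ and the logarithmic mean $\hat s\simeq3.4\,T^2$, this gives $\Gamma_g\simeq0.9\times10^{-3}\,T$. Collinear pair conversion contributes at the same order in $g_2$ \cite{AMY}, and we have not computed it. In our normalization, the coefficients of Ref.~\cite{Garbrecht} correspond to $\Gamma_g\simeq1.4\times10^{-3}\,T$, and the range explored in Ref.~\cite{HKY} to $(0.4$--$3.9)\times10^{-3}\,T$. With $y_\tau^2=10^{-4}$ we adopt the reference values
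\begin{equation}
\Gamma_g=2\times10^{-3}\,T\,,\qquad\varepsilon=1.3\times10^{-3}\,.
\label{ref}
\end{equation}
Note that $\varepsilon$ is not suppressed by the neutrino masses or by $M_\Delta$.

No texture is assumed for $M_\nu$. We only take the lightest neutrino, labeled $0$, to be massless, and call the others $a$ and $b$ with $m_a<m_b$. Thus $(0,a,b)=(1,2,3)$ for NO and $(3,1,2)$ for IO. The mixing matrix $V$ is defined by $V^TM_\nu V={\rm Diag}\{m_i\}$. We work in the mass basis, rephased so that $\Pi_{ij}=\tau_i\tau_j$ with $\tau_i=|V_{\tau i}|$, and define
\begin{eqnarray}
&&t_i=\tau_i^2\,,\quad d=p_b-p_a\,,\quad\sigma=2\sqrt{p_ap_b}\,,\nonumber\\
&&\bar p=t_ap_a+t_bp_b\,,\quad\alpha=\arg\left[(V_{\tau a}V^*_{\tau b})^2\right].
\end{eqnarray}
In this basis $\hat f$ is diagonal, $2\hat f^*_{aa}\hat f_{bb}=\sigma e^{i\alpha}$ and $\sigma^2+d^2=1$. The oscillation data leave $\alpha$ free, because it contains the Majorana phase.

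We next set up the Boltzmann equations, with $z=M_\Delta/T$, a prime for $d/dz$, and all densities in units of $T^3/3$. The equilibrium density of triplets and antitriplets is $n(z)$, and their decay densities per unit $z$ are $K_\ell w$ and $K_\phi w$, where
\begin{equation}
n=\frac{9}{\pi^2}z^2K_2(z)\,,\quad w=\frac{9}{\pi^2}z^3K_1(z)=-zn'\,,
\end{equation}
and $K_{1,2}$ are Bessel functions. The linearized abundance equation is $[n(1+\delta)]'=-Kw(1+A)\delta$, where $A$ accounts for gauge annihilation. For $K\gg1$, and with the threshold cross sections of Ref.~\cite{HRS},
\begin{equation}
\delta=\frac{1}{Kz(1+A)}\,,\quad
A=\frac{(2\pi)^{3/2}}{96\pi^4}\,\frac{C_gM_\Delta}{\Gamma_\ell+\Gamma_\phi}\,\frac{e^{-z}}{z^{3/2}}\,,
\label{delta}
\end{equation}
where $C_g=9g_2^4+12g_2^2g_Y^2+3g_Y^4$.

Let $\xi$ be the matrix of lepton doublet chemical potentials divided by $T$, so that $n^-=\xi$. Let $\xi_R$, $\xi_\phi$ and $\xi_\Delta$ be the same quantities for $\tau_R$, the Higgs doublet and the antitriplet, and let $q$ be the $B-L$ density. Inverse decays absorb a pair in the state $\hat f^*$. Tracing over one lepton gives the operator
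\begin{equation}
{\cal W}\xi=\{P,\xi\}+2\hat f^\dagger\xi^T\hat f\,,
\label{W}
\end{equation}
as in the flavor-covariant treatment of Ref.~\cite{LS}. Adding Eq.~(\ref{source}) and the tau Yukawa reactions \cite{Beneke}, we obtain
\begin{eqnarray}
\xi'&=&-K_\ell w\left(2i\varepsilon\delta[\Pi,P]+{\cal W}\xi-2\xi_\Delta P\right)\nonumber\\
&&-\kappa\left[\tfrac12\{\Pi,\xi\}-(\xi_R+\xi_\phi)\Pi\right]+{\rm sph.},\label{b1}\\
\tfrac12\xi_R'&=&\kappa\,(\xi_{\tau\tau}-\xi_R-\xi_\phi)\,,\label{b2}\\
(n\xi_\Delta)'&=&K_\ell w\,(2\Tr P\xi-\xi_\Delta)-q'/2\,,\label{b3}\\
q'&=&2K_\phi w\,(\xi_\Delta+2\xi_\phi)\,.\label{b4}
\end{eqnarray}
The sphaleron term is proportional to the identity. The tau Yukawa rate $5\times10^{-3}y_\tau^2T$ \cite{GGS} gives $\kappa=3.6\times10^{11}~{\rm GeV}/M_\Delta$.

For $10^9~{\rm GeV}\lesssim T\lesssim10^{11}$ GeV, both kinds of sphalerons and the $t$, $b$ and $c$ Yukawa reactions are in equilibrium \cite{Nardi}. The baryon density is then $B=-\frac23\Tr\xi$, and the quarks carry hypercharge $B/2+9\xi_\phi/4$.\footnote{The quark hypercharge is $B/2+\frac34\sum(\xi_{u_R}-\xi_{d_R})$, summed over generations. Strong sphalerons and the equality of the baryon numbers of the first two generations give $\xi_{Q_2}=\xi_{s_R}$. The three generations then contribute $0$, $\xi_\phi$ and $2\xi_\phi$ to the sum.} The definition of $q$ and hypercharge neutrality become
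\begin{equation}
q=-\tfrac53\Tr\xi-\tfrac12\xi_R-2n\xi_\Delta\,,\quad13\xi_\phi=\xi_R-2q\,.
\label{spec}
\end{equation}

The second term of Eq.~(\ref{W}) is the reason why one triplet suffices. The source is purely imaginary in our basis, so it carries no diagonal charge, and the tau Yukawa reactions never mix real and imaginary parts. The term $\hat f^\dagger\xi^T\hat f$ does mix them when $\sin\alpha\neq0$. A single right-handed neutrino has no such phase.

We solve the equations for $\kappa\gg1$ and $K_\phi\ll K_\ell p_a$. Then $q$ is the only slow variable, and the others take their stationary values at fixed $q$. Equations (\ref{b2}) and (\ref{b3}) give $\xi_R+\xi_\phi=\xi_{\tau\tau}$ and $\xi_\Delta=2x$, where $x=\Tr P\xi$. Writing $\xi=x{\bf 1}+\zeta$, we reduce Eq.~(\ref{b1}) to
\begin{equation}
{\cal W}\zeta+\eta\,[\Pi,[\Pi,\zeta]]=-2i\varepsilon\delta\,[\Pi,P]\,,\quad\eta=\frac{\kappa}{2K_\ell w}\,.
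\label{stat}
\end{equation}
The eigenvalues of ${\cal W}$ are $4p_i$ and $(\sqrt{p_i}\pm\sqrt{p_j})^2$, and the double commutator is nonnegative. The only null vector of ${\cal W}$ is the projector onto the massless state, which does not commute with $\Pi$. The solution is therefore unique, and the trace of Eq.~(\ref{stat}) ensures $\Tr P\zeta=0$.

Equation (\ref{stat}) can be solved exactly for any $\eta$. Put $\zeta_{ij}=\tau_i\tau_j(X_{ij}+iI_{ij})$ for $i\neq j$, with $X\equiv X_{ab}$ and $I\equiv I_{ab}$. Also put $u_i=(\zeta\tau)_i/\tau_i-\zeta_{\tau\tau}$, so that $\sum_it_iu_i=0$. In components,
\begin{equation}
({\cal W}\zeta)_{ij}=\tau_i\tau_j\left[2i\varepsilon\delta(p_i-p_j)-\eta(u_i+u_j^*)\right].
\end{equation}
The $00$ entry gives ${\rm Re}\,u_0=0$, so we may define $\nu=-\eta t_a{\rm Re}\,u_a=\eta t_b{\rm Re}\,u_b$. The $aa$ and $bb$ entries and the real parts of the $a0$ and $b0$ entries give
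\begin{eqnarray}
&&\zeta_{aa}=\frac{\nu}{2p_a}\,,\qquad\zeta_{bb}=-\frac{\nu}{2p_b}\,,\nonumber\\
&&X_{a0}=\frac{\nu}{p_at_a}\,,\qquad X_{b0}=-\frac{\nu}{p_bt_b}\,.
\end{eqnarray}
Inserting these into the definitions of ${\rm Re}\,u_i$ yields $\zeta_{00}=\zeta_{\tau\tau}-\nu d/(p_ap_b)$ and $\zeta_{\tau\tau}=t_bX+c_a\nu=t_aX-c_b\nu$, where
\begin{equation}
c_i=\frac{1}{\eta t_i}+\frac{1}{p_i}\left(\frac12+\frac{t_0}{t_i}\right).
\end{equation}
Hence $\nu=-(t_b-t_a)X/(c_a+c_b)$ and
\begin{eqnarray}
\zeta_{\tau\tau}&=&\frac{c_at_a+c_bt_b}{c_a+c_b}\,X\,,\nonumber\\
\Tr\zeta&=&\zeta_{\tau\tau}+\frac{d\,(t_b-t_a)}{2p_ap_b(c_a+c_b)}\,X\,.
\label{traces}
\end{eqnarray}
With $D=I_{a0}-I_{b0}$, the imaginary parts of the $a0$ and $b0$ entries read
\begin{eqnarray}
(p_a+\eta)I_{a0}&=&2\varepsilon\delta\,p_a+\eta t_b(D-I)\,,\nonumber\\
(p_b+\eta)I_{b0}&=&2\varepsilon\delta\,p_b-\eta t_a(D-I)\,.
\end{eqnarray}
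They imply $ED=-\eta\{2\varepsilon\delta d+[\bar p+\eta(1-t_0)]I\}$, where $E=p_ap_b+\eta(1-\bar p)+\eta^2t_0$. Finally, the $ab$ entry is
\begin{eqnarray}
(1+\sigma\cos\alpha)X+\sigma\sin\alpha\,I&=&\nu\,(1/t_a-1/t_b)\,,\nonumber\\
\sigma\sin\alpha\,X+(1-\sigma\cos\alpha)I&=&-2\varepsilon\delta d-\eta t_0D\nonumber\\
&&-\eta(1-t_0)I\,.
\end{eqnarray}
The right-hand sides equal $-\rho_RX$ and $-2\varepsilon\delta dF-\rho_II$, with the nonnegative coefficients
\begin{eqnarray}
&&F=1-\frac{\eta^2t_0}{E}\,,\qquad\rho_R=\frac{(t_b-t_a)^2}{t_at_b(c_a+c_b)}\,,\nonumber\\
&&\rho_I=\frac{\eta}{E}\left[(t_a+t_b)p_ap_b+\eta(t_ap_b+t_bp_a)\right].
\end{eqnarray}
Solving the two linear equations, we find
\begin{equation}
X=\frac{2\varepsilon\delta\,F\,d\,\sigma\sin\alpha}{d^2+\rho_I(1+\sigma\cos\alpha)+\rho_R(1-\sigma\cos\alpha)+\rho_I\rho_R}\,.
\label{X}
\end{equation}

It remains to evolve $q$. Equation (\ref{spec}) and $\xi_R+\xi_\phi=x+\zeta_{\tau\tau}$ give
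\begin{eqnarray}
14\xi_\phi&=&x+\zeta_{\tau\tau}-2q\,,\nonumber\\
90q&=&-(459+336n)x-140\Tr\zeta-39\zeta_{\tau\tau}\,.
\end{eqnarray}
Equation (\ref{b4}) then becomes $q'=-W(q-q_*)$, with
\begin{eqnarray}
W&=&4K_\phi w\,\frac{54+16n}{153+112n}\,,\nonumber\\
q_*&=&-\frac{50\Tr\zeta+(3-8n)\zeta_{\tau\tau}}{54+16n}\,.
\label{qstar}
\end{eqnarray}
We start from $q=0$ and use the sphaleron factor $28/79$ \cite{KS} and the entropy density $46.8\,T^3$. The result is
\begin{equation}
Y_{\rm B}=2.52\times10^{-3}\int_0^\infty dz\,We^{-\Lambda}q_*\,,\quad\Lambda(z)=\int_z^\infty W\,.
\label{main}
\end{equation}
Equations (\ref{delta}), (\ref{traces}), (\ref{X}), (\ref{qstar}) and (\ref{main}) express the baryon asymmetry through $M_\Delta$, $K_\phi$ and low-energy neutrino parameters.

The structure is clearest for $\eta\to0$ and $n\to0$, where
\begin{equation}
q_*=-\frac{53}{54}\,\frac{8\varepsilon\delta}{1-t_0}\,\frac{m_am_b}{m_b^2-m_a^2}\,{\rm Im}\left[(V_{\tau a}V_{\tau b}^*)^2\right].
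\end{equation}
The tau Yukawa reactions store an asymmetry in the massless flavor, to which the triplet does not couple, and the washout of the other two flavors leaves a net $B-L$. For $t_b\geq t_a$, which holds at both best-fit points, $\Tr\zeta/X\geq\zeta_{\tau\tau}/X>0$. Since $n<2$, the sign of $q_*$ is then opposite to that of $\sin\alpha$ at all $z$. A positive baryon asymmetry requires $\sin\alpha<0$.

As an example, take $M_\Delta=3.6\times10^{10}$ GeV and $\alpha=-\pi/2$. This gives $\kappa=10$ and $A=5.4\times10^4K^{-1}z^{-3/2}e^{-z}$. Running increases $\bar m$ by a factor of about $1.3$ \cite{HRS}. The best-fit data and Eq.~(\ref{KK}) then allow the points
\begin{equation}
\begin{array}{c|cccccc}
 & t_0&t_a&t_b&d&K_\ell&K_\phi\\ \hline
{\rm NO}&0.21&0.27&0.52&0.942&480&2\\
{\rm IO}&0.44&0.17&0.39&0.0153&1800&1
\end{array}
\end{equation}
The couplings are perturbative: $\lambda=0.049\,(0.096)$ and $|\mu|/M_\Delta=0.0032\,(0.0023)$ for NO (IO). These points were chosen to keep $q$ slow, and they are not optimized.

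Table \ref{tab} lists the ingredients of Eq.~(\ref{main}), evaluated directly from the formulas above. For NO at $z=6$, for instance, $\eta=0.039$, $\delta=3.4\times10^{-4}$, $F=0.993$, $\rho_R=0.0024$ and $\rho_I=0.027$. These give $X=-2.3\times10^{-4}\varepsilon$, $\Tr\zeta=0.36X$ and $\zeta_{\tau\tau}=0.34X$.

\begin{table}
\caption{\label{tab}Ingredients of Eq.~(\ref{main}) at the two example points.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$z$&$w$&$n$&$\Lambda/K_\phi$&\multicolumn{2}{c}{$10^5q_*/\varepsilon$}\\
 & & & &NO&IO\\ \hline
3&0.989&0.505&2.89&6.6&40.2\\
4&0.729&0.254&1.82&9.1&30.8\\
5&0.461&0.121&1.045&9.0&17.9\\
6&0.265&0.056&0.560&7.9&9.2\\
7&0.142&0.025&0.285&6.8&4.4\\
8&0.0725&0.011&0.140&5.6&2.0\\
9&0.0357&0.005&0.066&4.4&0.9\\
10&0.0170&0.002&0.031&3.2&0.4
\end{tabular}
\end{ruledtabular}
\end{table}

The integrand is positive, so keeping only $3\leq z\leq10$ underestimates the integral. This also removes the relativistic epoch, where our rates are least accurate. In each unit interval we multiply the smaller endpoint value of $q_*$ by the weight $e^{-\Lambda(z+1)}-e^{-\Lambda(z)}$. The sums are $6.0\times10^{-5}\varepsilon$ for NO and $9.7\times10^{-5}\varepsilon$ for IO. Hence Eq.~(\ref{main}) gives
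\begin{equation}
Y_{\rm B}\gtrsim\frac{2\times10^{-3}\,T}{\Gamma_g}\times
\begin{cases}2.0\times10^{-10}&({\rm NO})\,,\\ 3.2\times10^{-10}&({\rm IO})\,.\end{cases}
\label{result}
\end{equation}
This exceeds Eq.~(\ref{obs}) for $\Gamma_g/T<4.6\times10^{-3}$ (NO) and $\Gamma_g/T<7.4\times10^{-3}$ (IO). These limits are five and eight times the Born estimate, and they lie above the whole range of Ref.~\cite{HKY}. As $Y_{\rm B}$ is continuous in $\alpha$ and vanishes at $\alpha=0$, the observed value is attained at some $\alpha$ between $-\pi/2$ and $0$.

We have not integrated Eqs.~(\ref{b1})--(\ref{b4}) numerically, so the following corrections are estimates. Apart from $\Gamma_g$, the largest comes from the adiabatic approximation. The slowest eliminated modes relax at rates of order $\kappa t_0(1-t_0)$, $K_\ell wp_a$ and, for IO, $K_\ell w(\rho_R+\rho_I)/2$. These are about $1.6$ or larger at freeze-out, where $W\simeq0.7$. They delay the response to the source by up to about one unit of $z$. Replacing $q_*(z)$ by $q_*(z-1)$ raises the two sums by about $10\%$ and $25\%$, so the delay does not endanger Eq.~(\ref{result}).

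Quantum statistics changes the decay rates by about $2e^{-z/2}$, or $16\%$ at $z=5$. Doubling $A$ lowers the sums by less than $5\%$. Inverse decays add to the damping of $n^+$ a rate of order $\lambda^2wT/(16\pi)$, which is below $10\%$ of $\Gamma_g$. The thermal energy shift induced by $f$ commutes with $P$, so it does not change Eq.~(\ref{source}). The muon Yukawa rate is only $\kappa/280$, and off-shell $\Delta L=2$ scatterings are out of equilibrium at these temperatures. Finally, the lightest neutrino need not be exactly massless. Its washout is negligible for $4K_\ell wp_0\ll\kappa t_0(1-t_0)$, which holds up to $m_0\simeq0.5$ meV.

To summarize, one triplet Higgs is enough for both neutrino masses and thermal leptogenesis, within the standard kinetic description and the existing estimates of the pair annihilation rate. Compared with Ref.~\cite{GZZ}, the right-handed neutrino, its Yukawa couplings and phases, and the texture assumptions are gone, and the mass scale of the example is ten times lower. In the regime solved here, the sign of the baryon asymmetry is opposite to that of ${\rm Im}[(V_{\tau a}V^*_{\tau b})^2]$. A complete leading-order value of $\Gamma_g$ and a numerical solution for general $m_0$ would determine the full allowed region.

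\end{document}
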